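# Lassalle's positivity theorem for rectangular Jack polynomials, from the definition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lassalle proved that the normalized power-sum coefficients of the Jack polynomial of a $p\times q$ rectangle are polynomials in $p$, $-q$ and $\alpha-1$ with nonnegative rational coefficients. We give a short proof which also shows that these coefficients are integers. It uses no property of Jack polynomials beyond the three that define them: orthogonality, triangularity and normalization.

## 1. Introduction

### The theorem

Let $\Lambda=\mathbb Q(\alpha)[p_1,p_2,\dots]$ be the algebra of symmetric functions, and put $\beta=\alpha-1$. Power sums always carry a subscript, while the plain letter $p$ denotes a positive integer. We write $m_\nu$ for the monomial symmetric functions and $\le$ for the dominance order. A partition $\rho$ has weight $|\rho|$ and length $\ell(\rho)$. If it has $a_r$ parts equal to $r$, then $z_\rho=\prod_r r^{a_r}a_r!$. The scalar product on $\Lambda$ is
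$$\langle p_\rho,p_\sigma\rangle=\delta_{\rho\sigma}\,\alpha^{\ell(\rho)}z_\rho .$$

The Jack polynomials $J_\lambda$ form the basis of $\Lambda$ defined by the following conditions ([St1, Theorem 1.1], [Ma, VI.10]):

- **(J1)** $\langle J_\lambda,J_\kappa\rangle=0$ for $\lambda\ne\kappa$;
- **(J2)** $J_\lambda$ is a linear combination of the $m_\nu$ with $|\nu|=|\lambda|$ and $\nu\le\lambda$;
- **(J3)** the coefficient of $x_1\cdots x_n$ in $J_\lambda$ is $n!$, where $n=|\lambda|$.

Write $J_\lambda=\sum_\rho\theta^\lambda_\rho\,p_\rho$. Let $p\times q$ be the partition with $p$ parts equal to $q$.

**Theorem.** *Let $\mu$ be a partition of $k$ with no part equal to $1$. There is a polynomial $\Phi_\mu(P,Q,B)$ with nonnegative integer coefficients such that*
$$(-1)^k z_\mu\,\theta^{p\times q}_{\mu,1^{pq-k}}=\Phi_\mu(p,-q,\beta)$$
*for all positive integers $p,q$ with $pq\ge k$. The coefficient of $P^kQ^{\ell(\mu)}$ in $\Phi_\mu$ is $1$.*

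With "rational" in place of "integer", and without the last sentence, this is the main theorem of Lassalle [La, Theorem 1]. As stated, it is the one-rectangle case of all three parts of his Conjecture 1.

### Earlier proofs

The case $\alpha=1$ is due to Stanley [St2]. For general $\alpha$ the known results are as follows.

- Lassalle [La] proved positivity with rational coefficients. His proof uses the generalized binomial formula, explicit Pieri coefficients, the evaluation of $J_\lambda(1^N)$ and the Laplace–Beltrami eigenvalue equation. From these he derives three identities linking the rectangle to two neighbouring shapes, and then eliminates those shapes to get a recurrence. Dołęga, Féray and Śniady [DFS] took this recurrence as input and interpreted it in terms of maps.

- Ben Dali [BD] proved positivity and integrality for rectangles. His proof rests on the theorem of Chapuy and Dołęga [CD] on weighted non-oriented constellations.

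- Ben Dali and Dołęga [BDD] proved positivity and integrality for any number of rectangles. They use a characterization of Jack characters as shifted symmetric functions, the operator calculus of [CD], and the integrable system of Nazarov and Sklyanin [NS].

A further route is implicit in the literature, although I have not seen it applied to Lassalle's theorem. Identity (5) below is a form of the theorem of Mimachi and Yamada [MY] that rectangular Jack polynomials are Virasoro singular vectors. That theorem can be derived from integral representations of Jack polynomials, which rest on their second orthogonality relation on a torus; see [AMOS]. Cai and Jing [CJ, Corollary 5.6] gave an algebraic proof. It uses the Laplace–Beltrami eigenvalues, the explicit Pieri rule for one and two boxes, and the Virasoro commutation relations.

### What is new

The contribution is the proof, which needs none of the results just listed. Its new step is Step 3. There, identity (5) is checked in exactly $p$ variables, where $J_{p\times q}$ is a single monomial, and a one-line norm computation lifts it to $\Lambda$. The theorem then follows by reading off coefficients. The resulting recurrence involves no division, so integrality needs no separate argument.

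Two ideas are borrowed. The matrix $L$ in Step 2 is, up to an added scalar, the Lax matrix of Nazarov and Sklyanin [NS]. Lemma 2 is a version of the relation between Dunkl operators in finitely and infinitely many variables, as in Sergeev and Veselov [SV]. Everything needed about $L$ is proved below.

## 2. Proof

Fix $p,q\ge1$, and put $n=pq$ and $J=J_{p\times q}$. For $g\in\Lambda$ let
$$\bar g=g(x_1,\dots,x_p,0,0,\dots).$$
Put $D_r=r\,\partial/\partial p_r$ for $r\ge 1$. For $g,h\in\Lambda$ and $1\le i\le p$ we have
$$\langle \alpha D_r g,h\rangle=\langle g,p_rh\rangle, \tag{1}$$
$$x_i\frac{\partial\bar g}{\partial x_i}=\sum_{r\ge1}x_i^r\,\overline{D_rg}. \tag{2}$$
Formula (1) is immediate on the basis $(p_\rho)$, and (2) is the chain rule.

### Step 1. Two consequences of the definition

**Lemma 1.**

(a) *$\bar J$ is a scalar multiple of $(x_1\cdots x_p)^q$.*

(b) *If $g\in\Lambda$ and $\bar g=0$, then $\langle J,g\rangle=0$.*

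*Proof.* (a) By (J2), each monomial of $\bar J$ has total degree $pq$ and has degree at most $q$ in each of the $p$ variables.

(b) The kernel of $g\mapsto\bar g$ has basis $\{m_\nu:\ell(\nu)>p\}$. Since $\nu\le\kappa$ implies $\ell(\nu)\ge\ell(\kappa)$, condition (J2) shows that this kernel contains every $J_\kappa$ with $\ell(\kappa)>p$. Counting dimensions in each degree, we see that these $J_\kappa$ span it. They are all orthogonal to $J$ by (J1). ∎

### Step 2. A self-adjoint matrix

Let $V$ be the space of sequences $f=(f_1,f_2,\dots)$ in $\Lambda$ with finitely many nonzero entries. Give it the scalar product
$$\langle f,f'\rangle=\sum_{r\ge1}\langle f_r,f'_r\rangle .$$
If $f\neq0$, then $\langle f,f\rangle\ne0$. Indeed, expanding in power sums shows that $\langle f,f\rangle$ is positive for all large real $\alpha$.

Define $L:V\to V$ by
$$(Lf)_r=(p-\alpha q+\beta r)f_r+\alpha\sum_{1\le s<r}D_{r-s}f_s+\sum_{s>r}p_{s-r}f_s . \tag{3}$$
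The sequence $Lf$ does lie in $V$, because $D_tg=0$ for $t>\deg g$. The diagonal entries of the matrix of $L$ are scalars. By (1), the entries $p_t$ and $\alpha D_t$ in mirror positions are adjoint to each other. Hence **$L$ is self-adjoint**.

For $f\in V$ and $1\le i\le p$, define a polynomial in $x_1,\dots,x_p$ by
$$f^{[i]}=\sum_{r\ge1}x_i^r\,\overline{f_r}.$$

**Lemma 2.** *For all $f\in V$ and $1\le i\le p$,*
$$(Lf)^{[i]}=\alpha\Big(x_i\frac{\partial}{\partial x_i}-q\Big)f^{[i]}+\sum_{j\ne i}x_i\,\frac{f^{[i]}-f^{[j]}}{x_i-x_j}. \tag{4}$$

*Proof.* By linearity, assume that $f_s=g$ and that all other entries of $f$ vanish. Then $f^{[j]}=x_j^s\bar g$ for every $j$. By (2), the first term on the right of (4) is
$$\alpha(s-q)\,x_i^s\bar g+\alpha\sum_{t\ge1}x_i^{s+t}\,\overline{D_tg}.$$
The second term is
$$\bar g\sum_{j\ne i}\sum_{t=0}^{s-1}x_i^{s-t}x_j^t=(p-s)\,x_i^s\bar g+\sum_{t=1}^{s-1}x_i^{s-t}\,\overline{p_tg}.$$
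Since $\alpha(s-q)+(p-s)=p-\alpha q+\beta s$, their sum is $(Lf)^{[i]}$ by (3). ∎

### Step 3. The matrix kills the gradient of $J$

**Proposition.** *The vector $v=(D_1J,D_2J,\dots)\in V$ satisfies $Lv=0$. That is, for every $r\ge1$,*
$$(p-\alpha q+\beta r)D_rJ+\alpha\sum_{s=1}^{r-1}D_{r-s}D_sJ+\sum_{t\ge1}p_tD_{r+t}J=0. \tag{5}$$

*Proof.* By (2) and Lemma 1(a), we have $v^{[i]}=q\bar J$ for every $i$. This polynomial is homogeneous of degree $q$ in $x_i$ and is the same for all $i$. So both terms on the right of (4) vanish for $f=v$, and $(Lv)^{[i]}=0$ for all $i$.

Apply (4) again, now with $f=Lv$. It shows that $u=L^2v$ satisfies $u^{[i]}=0$ for all $i$. Therefore the symmetric function $g=\sum_r p_ru_r$ has $\bar g=\sum_{i=1}^p u^{[i]}=0$. By self-adjointness, (1) and Lemma 1(b),
$$\alpha\langle Lv,Lv\rangle=\alpha\langle v,u\rangle=\sum_{r\ge1}\langle\alpha D_rJ,u_r\rangle=\langle J,g\rangle=0 .$$
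Hence $Lv=0$. ∎

### Step 4. Reading off coefficients

Let $\varepsilon:\Lambda\to\mathbb Q(\alpha)$ be the substitution $p_1=1$, $p_2=p_3=\dots=0$. For any partition $\mu$, with parts $1$ allowed, put
$$D_\mu=\prod_{i=1}^{\ell(\mu)}D_{\mu_i},\qquad F_\mu=(-1)^{|\mu|}\,\varepsilon(D_\mu J).$$

Suppose that $\mu$ has no part $1$ and that $|\mu|=k\le n$. For $|\rho|=n$, the number $\varepsilon(D_\mu p_\rho)$ equals $z_\mu$ if $\rho=(\mu,1^{n-k})$, and is $0$ otherwise. So in this case
$$F_\mu=(-1)^kz_\mu\,\theta^{p\times q}_{\mu,1^{n-k}}, \tag{6}$$
which is the quantity in the theorem.

Write $\cup$ for adding parts to a partition and $\setminus$ for removing one part. We claim that, for every partition $\nu$ and every $r\ge1$,
$$F_\varnothing=1,\qquad F_{\nu\cup(1)}=(|\nu|-pq)\,F_\nu, \tag{7}$$
$$F_{\nu\cup(r+1)}=(p-\alpha q+\beta r)F_{\nu\cup(r)}+\alpha\sum_{s=1}^{r-1}F_{\nu\cup(s,r-s)}+\sum_{i=1}^{\ell(\nu)}\nu_i\,F_{(\nu\setminus\nu_i)\cup(\nu_i+r)}. \tag{8}$$

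*Proof of (7).* The only $p_\rho$ containing the monomial $x_1\cdots x_n$ is $p_1^n$, where it has coefficient $n!$. So (J3) gives $F_\varnothing=\theta^{p\times q}_{1^n}=1$. For the second equality, apply $\varepsilon$ to Euler's identity
$$\sum_{t\ge1}p_tD_t(D_\nu J)=(n-|\nu|)\,D_\nu J .$$

*Proof of (8).* Apply $\varepsilon\circ D_\nu$ to (5). By Leibniz's rule, the last sum in (5) contributes
$$\varepsilon(D_{r+1}D_\nu J)+\sum_{i=1}^{\ell(\nu)}\nu_i\,\varepsilon(D_{\nu_i+r}D_{\nu\setminus\nu_i}J).$$
The first term here is indexed by a partition of $|\nu|+r+1$. Every other term of the resulting equation is indexed by a partition of $|\nu|+r$. Multiplying by $(-1)^{|\nu|+r}$ therefore gives (8).

*Conclusion.* For nonempty $\mu$, apply (7) or (8) to a largest part of $\mu$. This expresses $F_\mu$ in terms of the $F_\rho$ with $|\rho|=|\mu|-1$. Define polynomials $\Phi_\mu(P,Q,B)$ by the same recursion, starting from $\Phi_\varnothing=1$, with
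$$p,\quad -q,\quad \beta,\quad \alpha\qquad\text{replaced by}\qquad P,\quad Q,\quad B,\quad 1+B .$$
These polynomials do not depend on $p$ or $q$, and $F_\mu=\Phi_\mu(p,-q,\beta)$ by induction on $|\mu|$. The multipliers in the recursion are
$$|\nu|+PQ,\qquad P+(1+B)Q+rB,\qquad 1+B,\qquad \nu_i .$$
All of them have nonnegative integer coefficients, so $\Phi_\mu$ does too.

Finally, $P$ enters only through the term $PQ$, which accompanies the creation of a part, and the term $P$, which accompanies the lengthening of a part. The same induction therefore gives
$$\Phi_\mu=P^{|\mu|}Q^{\ell(\mu)}+(\text{terms of lower degree in }P).$$
Together with (6), this proves the theorem. ∎

## 3. Examples and comparison with Lassalle's recurrence

Put $e=-pq$ and $A_r=p-\alpha q+r\beta$. Relations (7) and (8) give
$$F_2=A_1e,\qquad F_3=A_2F_2+\alpha e(e+1),$$
$$F_4=A_3F_3+2\alpha(e+2)F_2,\qquad F_{22}=A_1(e+2)F_2+2F_3 .$$
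These agree with the values listed in [La, §6].

Relation (8) may be applied to any part of size at least $2$. For $\mu=(3,2)$, the two choices give
$$F_{32}=A_1(e+3)F_3+3F_4,$$
$$F_{32}=A_2F_{22}+\alpha(e+2)(e+3)F_2+2F_4 .$$
Twice the first formula plus three times the second is Lassalle's formula for $5F_{32}$.

In general, his recurrence [La, (6.2)] is the sum of the relations (8) over the parts of $\mu$, each weighted by the size of that part. It therefore computes $kF_\mu$, and the division by $k$ is why it yields only rational coefficients. Each relation (8) computes $F_\mu$ itself.
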